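\documentclass[preprint,amsmath,amssymb]{revtex4}
\allowdisplaybreaks
\begin{document}
\title{Stable circular orbits and thin accretion disks around Euler-Heisenberg and causal nonlinear Anti-de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the thin accretion disk around static black holes of nonlinear electrodynamics with $\Lambda\le0$. The analysis covers every causal theory with a Maxwell limit, the Euler-Heisenberg model with any parameter $a\ge0$, and the magnetic black hole of the full one-loop Lagrangian. For $Q^2\le9M^2/8$, we prove that exactly one marginally stable circular orbit lies outside the outermost photon sphere, and that the constant $9/8$ cannot be raised. This orbit is never smaller than that of the Reissner-Nordstr\"om-Anti-de Sitter black hole, and it shrinks as $|\Lambda|$ grows. For the Einstein-Euler-Heisenberg-Anti-de Sitter black hole we treat the whole parameter space. There are at most three marginally stable orbits and at most two bands of stable orbits, and both numbers are attained. Finally, whenever the exterior field is causal, the flux of the disk decreases with $a$ at every radius.
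\end{abstract}
\maketitle

\section{Introduction}
Much of what is known about the neighborhood of a black hole (BH) comes from the matter that it accretes. In the thin disk model of Novikov and Thorne \cite{NT}, gas drifts through circular geodesics until it reaches the innermost stable circular orbit (ISCO). Page and Thorne \cite{PT} expressed the emitted flux in terms of the metric alone. This picture presupposes that the stable orbits fill a single interval, which is not automatic. Pugliese, Quevedo and Ruffini \cite{PQR} found two separate stable regions around Reissner-Nordstr\"om (RN) naked singularities. Stuchl\'{\i}k and Hled\'{\i}k \cite{SH} studied the effect of a cosmological constant, and Ono et al. \cite{Ono} counted marginally stable orbits of particular metrics by Sturm's theorem.

Nonlinear electrodynamics (NLED) goes back to Born and Infeld \cite{BI} and to the vacuum polarization computed by Heisenberg and Euler \cite{HE}. The Einstein-Euler-Heisenberg (EEH) BH was obtained in \cite{YT,RWX}, its geodesics were examined in \cite{AM}, and its Anti-de Sitter (AdS) version was studied in \cite{MB}. Abbas and Rehman \cite{AR} analyzed the thin disk around the EEH-AdS BH. They located the ISCO numerically for selected parameters and plotted the flux. Nozari, Saghafi and Aliyan \cite{NSA} carried out a numerical study of the rotating case and reported a larger ISCO and a fainter disk. Memari and Sakall{\i} \cite{MS} tabulated the ISCO of the exact dyonic solution.

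Some model-independent results are also available. Cen and Song \cite{CS} obtained the upper bound $6M$ for the ISCO of asymptotically flat BHs under energy conditions, and further bounds of this kind appear in \cite{WGC}. The causality conditions of NLED were derived in \cite{SPL}. Hale, Hennigar and Kubiz\v{n}\'ak \cite{HHK} and Russo and Townsend \cite{RT} used the resulting convexity to show that causal theories allow at most two horizons. For the ISCO in causal theories, the results known to us concern individual models and are numerical \cite{FGV} or perturbative \cite{Araujo}.

Our aim is to replace the numerical analysis of \cite{AR} by proofs that are exact in the coupling, and to extend them to all causal theories. Section II introduces the space-times, and Section III gives the equation of motion. The disk quantities are derived in Section IV. Section V contains the four results: uniqueness of the ISCO, its dependence on the parameters, the count of stable bands for every EEH-AdS BH, and the dimming of the disk. Section VI concludes.

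\section{Space-time}
In this section we specify the class of metrics. We set $G=c=1$ and take $M>0$, $Q\ne0$ and $\lambda=-\Lambda/3\ge0$. A purely electric or purely magnetic solution depends on the theory only through the energy density $h(D)/4\pi$. Here $D=|Q|/r^2$ is the electric induction or the magnetic field. The line element is
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
\end{equation}
where
\begin{equation}
f=1-\frac{2m(r)}{r}+\lambda r^2,\qquad m(r)=M-\int_r^\infty \bar r^{\,2}\,h\Big(\frac{|Q|}{\bar r^{\,2}}\Big)d\bar r .
\end{equation}
We assume that $h$ is twice continuously differentiable and has the Maxwell limit $h(0)=h'(0)=0$, $h''(0)=1$. The event horizon $r_h$ is the largest zero of $f$. The EEH-AdS BH of \cite{MB,AR} corresponds to
\begin{equation}
h=\frac{D^2}{2}-\frac{aD^4}{8},\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\lambda r^2-\frac{aQ^4}{20r^6},\qquad a\ge0. \label{eeh}
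\end{equation}

The ratio $Dh''/h'$ is the squared speed of one of the two waves that cross the background field at right angles. Causality therefore requires \cite{SPL,RT}
\begin{equation}
0\le Dh''\le h'. \label{causal}
\end{equation}
We call $h$ \emph{causal} when Eq.~(\ref{causal}) holds, and we use no other consequence of causality. In self-dual theories dyons have the same metric, with $Q^2$ the sum of the squared charges \cite{RT}, so they are covered too.

The model (\ref{eeh}) is causal only where $aQ^2\le2r^4/3$, so we work in a wider class. We write $g=h/D$ and call $h$ \emph{admissible} if, for all $D>0$,
\begin{equation}
g'\le\tfrac12,\qquad Dg''\le\tfrac12. \label{adm}
\end{equation}
This class contains the following theories.

(i) \emph{Every causal theory}, including Born-Infeld. By Eq.~(\ref{causal}), $h'/D$ does not increase, so $0\le h''\le h'/D\le1$ and $g\le D/2$. Integrating $(D^2g')'=Dh''$ gives $0\le g'\le1/2$. Then $Dg''=h''-2g'\le g/D-g'\le1/2$.

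(ii) \emph{Every theory with concave $g$}, since $g'(0)=1/2$. This includes Eq.~(\ref{eeh}) for all $a\ge0$.

(iii) \emph{The full one-loop theory in a magnetic field} \cite{HE}. With positive constants $c_1,c_2$, it has
\begin{gather}
g=\frac D2-c_1\int_0^\infty \frac{e^{-s}}{s^2}\,\psi(c_2sD)\,ds,\\
\psi(z)=\frac1z+\frac z3-\coth z=\sum_{n\ge1}\frac{2z^3}{n^2\pi^2(n^2\pi^2+z^2)} .
\end{gather}
The series shows that $\psi'\ge0$ and $\psi'(0)=0$. An integration by parts gives $g''=-(c_1c_2/D)\int_0^\infty e^{-s}\psi'(c_2sD)\,ds\le0$, so $g$ is concave.

\section{Equation of motion}
Here we write the radial motion in variables that separate the effect of $\Lambda$ from that of the electromagnetic field. A neutral massive particle with specific energy $E$ and specific angular momentum $L$ obeys
\begin{equation}
\Big(\frac{dr}{ds}\Big)^2=E^2-V_{eff},\qquad V_{eff}=f\Big(1+\frac{L^2}{r^2}\Big).
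\end{equation}
We introduce the inward derivative $\delta=-(r/2)\,d/dr$ and define
\begin{gather}
v=-\delta f,\qquad N=f-v,\qquad K=-\delta N,\\
A=r^2h,\qquad B=r^2Dh',\qquad C=r^2D^2h''.
\end{gather}
The zeros of $N$ are the circular null geodesics of the metric, which we call photon spheres. From $\delta A=B-A$, $\delta B=C$ and $\delta(m/r)=(m/r-A)/2$, we obtain
\begin{gather}
v=\lambda r^2+\frac mr-A,\qquad N=1-\frac{3m}{r}+A,\qquad K=\frac{1-N}{2}-B,\\
\delta v=K-v,\qquad \delta K=\frac K2-C,\qquad 3v-2K=3\lambda r^2+2(B-A). \label{flow}
\end{gather}
In particular, $N$ and $K$ do not depend on $\Lambda$, and
\begin{equation}
N'=\frac{2K}{r},\qquad \Big(\frac{v}{r^2}\Big)'=-\frac{2K}{r^3},\qquad (rK)'=2C. \label{mono}
\end{equation}

Next we put $p=M/r$ and $q=Q^2/r^2$, and measure the departure from Maxwell theory by
\begin{equation}
\Delta=\frac q2-A,\qquad \epsilon=\delta\Delta=q\Big(\frac12-g'\Big),\qquad J=\frac1r\int_r^\infty\Delta\,d\bar r,\qquad \mu=\Delta+J .
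\end{equation}
For admissible $h$, these four quantities are non-negative and $O(r^{-2})$. In terms of them,
\begin{equation}
\begin{gathered}
v=\lambda r^2+p-q+\mu,\qquad N=1-3p+2q-\mu-2J,\\
K=\tfrac32p-2q+\tfrac32\mu+\epsilon,\qquad B-A=\tfrac12q-\epsilon .
\end{gathered}\label{def}
\end{equation}
For the EEH-AdS BH we set $w=aQ^4/(20r^6)$. Then $\Delta=5w/2$, $J=w/2$, $\epsilon=15w/2$, and
\begin{equation}
\begin{gathered}
v=\lambda r^2+p-q+3w,\qquad N=1-3p+2q-4w,\\
K=\tfrac32p-2q+12w,\qquad C=q-30w .
\end{gathered}\label{eehv}
\end{equation}

\section{Accretion disk around the black hole}
We now derive the quantities that describe the disk. Since $\delta V_{eff}=-v+L^2N/r^2$, a circular orbit with $L\ne0$ exists exactly where $v>0$ and $N>0$. Its angular velocity, energy and angular momentum are given by
\begin{equation}
\Omega^2=\frac{v}{r^2},\qquad E^2=\frac{f^2}{N},\qquad L^2=\frac{r^2v}{N}. \label{orb}
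\end{equation}
On such an orbit, Eq.~(\ref{flow}) gives $V_{eff}''=4S/(r^2N)$ and $(L^2)'=2rS/N^2$, where
\begin{equation}
S=2vN-Kf=v(2N-K)-KN. \label{S}
\end{equation}
The orbit is stable if $S>0$, and we call it \emph{marginal} if $S=0$. Distant orbits are stable, because $S\ge M/(2r)+O(r^{-2})$.

Let $\beta=v/f\in(0,1)$ be the squared orbital speed measured by a static observer. At a marginal orbit,
\begin{equation}
K=2\beta N=2(1-\beta)v,\qquad (4\beta-1)v=3\lambda r^2+2(B-A). \label{marg}
\end{equation}
At any radius, we have
\begin{equation}
\delta S=2KN-2vN-Kv-\tfrac12Kf+Cf. \label{dS}
\end{equation}
We evaluate this at a marginal orbit, using $(1-\beta)(6\beta-1)=(4\beta-1)+3\beta(1-2\beta)$ and $C-2(B-A)=qDg''$. The outcome is the identity on which the analysis rests:
\begin{equation}
\frac{rS'}{2f}=\frac K2(6\beta-1)-C=3X-qDg'',\qquad X=\lambda r^2+v\beta(1-2\beta). \label{key}
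\end{equation}

For a disk with inner edge $r_I$ and accretion rate $\dot M_0$, the flux is \cite{PT}
\begin{equation}
F=-\frac{\dot M_0\,\Omega'}{4\pi r(E-\Omega L)^2}\int_{r_I}^r(E-\Omega L)L'\,d\bar r .
\end{equation}
Since $E-\Omega L=\sqrt N$, this reduces to
\begin{equation}
F=\frac{\dot M_0}{4\pi}\,\Pi\int_{r_I}^r\sqrt v\,(2-\chi)\,d\bar r,\qquad \Pi=\frac{K}{r^3N\sqrt v},\qquad \chi=\frac KN+\frac Kv . \label{flux}
\end{equation}
Note that $S=vN(2-\chi)$, so $\chi=2$ at the inner edge and $\chi<2$ on the disk.

\section{Analysis of the innermost stable circular orbit}
In this section we locate the marginal orbits, follow them as the parameters change, and apply the outcome to the flux.

\subsection{Uniqueness of the ISCO}
\noindent\textbf{Result 1.} \emph{Let $h$ be admissible, $\Lambda\le0$ and $Q^2\le9M^2/8$. There is an outermost photon sphere $r_\gamma\ge3M/2$, and circular orbits exist at all $r>r_\gamma$. Exactly one of them, $r_I$, is marginal. It satisfies $r_I>9M/4$ and $S'(r_I)>0$, and it separates unstable orbits inside from stable orbits outside. If there is a horizon and $h''\ge0$ outside it, there are no circular orbits between $r_h$ and $r_\gamma$.}

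To prove this, we set $y=3M/(2r)$ and $v_0=v-\lambda r^2$. The charge bound reads $q\le y^2/2$, so Eq.~(\ref{def}) gives
\begin{equation}
N\le(1-y)^2,\qquad K\ge y(1-y),\qquad \frac{v_0}{q}\ge\frac{4}{3y}-1,\qquad K\ge\frac32v_0-\frac q2 . \label{bounds}
\end{equation}
Thus $N\le0$ at $y=1$, while $N\to1$ at infinity, and so $r_\gamma\ge3M/2$. For $r>r_\gamma$, the functions $N$, $v$ and $K$ are positive and $K/N\ge y/(1-y)$. The ratio $K/N$ diverges as $r\to r_\gamma$, because either $K(r_\gamma)>0$ or $y\to1$. Hence $S<0$ near $r_\gamma$, and $S$ has at least one zero.

At any such zero, $2\beta=K/N\ge y/(1-y)$. Therefore
\begin{equation}
y\le\frac{2\beta}{1+2\beta}<\frac23,\qquad v_0\ge\frac{2+\beta}{3\beta}\,q . \label{v0}
\end{equation}
If $\beta\le1/3$, we find
\begin{equation}
X\ge v_0\beta(1-2\beta)\ge\frac q3(2+\beta)(1-2\beta)>\frac q6 .
\end{equation}
If $\beta>1/3$, we write $X=v(1-\beta)(1+2\beta)-v_0=K(\frac12+\beta)-v_0$. Then Eqs.~(\ref{bounds}) and (\ref{v0}) give
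\begin{equation}
X\ge\frac{6\beta-1}{4}\,v_0-\frac{1+2\beta}{4}\,q\ge\frac{4\beta-1}{6\beta}\,q>\frac q6 .
\end{equation}
In both cases, Eqs.~(\ref{adm}) and (\ref{key}) yield $S'>0$. A function with positive slope at every zero has at most one zero in an interval. This proves uniqueness, and $y<2/3$ gives $r_I>9M/4$.

For the last statement we use convexity, in the spirit of the horizon count of \cite{HHK,RT}. If $C\ge0$, then $rK$ does not decrease with $r$, so $N$ cannot decrease once it has increased. Since $N(r_h)=-v(r_h)\le0$ and $N(r_\gamma)=0$, we have $N\le0$ between these radii. This completes the proof.

For the EEH-AdS BH, the charge bound is automatic when the exterior field is causal, that is, when
\begin{equation}
aQ^2\le\tfrac23r_h^4 . \label{phys}
\end{equation}
Indeed, $w\le q/30$ at the horizon, so $f(r_h)=0$ gives $2p\ge1+29q/30\ge2\sqrt{29q/30}$. Hence $Q^2\le30M^2/29<9M^2/8$. Every such BH has exactly one marginal orbit outside its horizon.

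\emph{The constant $9/8$ cannot be raised, even for causal theories.} Take $\Lambda=0$ and $9/8<Q^2/M^2<5/4$. The RN metric then has $N>0$ everywhere and
\begin{equation}
2S=p-6p^2+9pq-4q^2 .
\end{equation}
At $r=2Q^2/M$ this gives $2S=p\,[1-5M^2/(4Q^2)]<0$. At $r=4Q^2/(3M)$ we have $K=0$ and $S=2vN>0$. We choose $r_1$ slightly above the latter radius, so that $K(r_1)>0$ and $S(r_1)>0$.

Let $h''=1$ for $D\le|Q|/r_1^2$. For larger $D$, let $h''$ remain positive but decrease so fast that $\int_0^{r_1}2C\,dr<r_1K(r_1)/2$. This $h$ is causal, and the metric is RN for $r\ge r_1$.

By Eq.~(\ref{mono}), $rK$ is bounded below by a positive constant, and Eq.~(\ref{flow}) gives $v\ge2K/3$. Hence $N$ and $f$ both fall monotonically to $-\infty$ as $r\to0$. The solution is therefore a BH with a photon sphere $r_\gamma<r_1$, where $S=-Kf<0$. The signs of $S$ at $r_\gamma$, $r_1$, $2Q^2/M$ and large $r$ alternate, so this BH has at least three marginal orbits.

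\subsection{Effect of the parameters}
We compare a theory with Maxwell theory along the family $h_\tau=(1-\tau)D^2/2+\tau h$, $0\le\tau\le1$. This family preserves admissibility, causality and concavity of $g$. For Eq.~(\ref{eeh}) it rescales $a$. We denote by $E_I$ and $L_I$ the values at $r_I$.

\medskip
\noindent\textbf{Result 2.} \emph{Under the assumptions of Result 1, the following statements hold.}

\emph{(a) $r_I$ and $L_I$ do not decrease with $\tau$. The same is true of $E_I$ if $h$ is causal or $g$ is concave. Thus the RN-AdS values at the same $M$, $Q$ and $\Lambda$ are sharp lower bounds. For the EEH-AdS BH, all three increase strictly with $a$ for every $a\ge0$.}

\emph{(b) $r_I$ decreases strictly with $|\Lambda|$ and tends to the largest root of $2N=K$. Moreover,}
\begin{equation}
r_I>\tfrac18\Big(15M+\sqrt{225M^2-192Q^2}\Big). \label{low}
\end{equation}

\emph{(c) If $h''\ge0$ on the disk, then $r_I$, $L_I$ and $E_I$ decrease strictly with $|Q|$.}

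\medskip
Since $S'(r_I)>0$, the radius $r_I$ is a differentiable function of the parameters. Its derivative has the sign opposite to the variation of $S$ at fixed $r$. Also, $E'=L'=0$ at $r_I$, so $E_I$ and $L_I$ may be varied at fixed $r$.

For (a), let $\Delta,J,\mu,\epsilon$ refer to $h$. Then $\partial_\tau v=\mu$, $\partial_\tau N=-\mu-2J$ and $\partial_\tau K=3\mu/2+\epsilon$. At $r_I$ we have $2N-K=2(1-\beta)^2f$ and $2v-K=2\beta^2f$, so
\begin{gather}
\frac{\partial_\tau S}{f}=\Big(\frac12-4\beta\Big)\mu-\epsilon-4\beta^2J, \label{var}\\
\partial_\tau\ln L^2=\frac\mu v+\frac{\mu+2J}{N},\qquad \partial_\tau\ln E^2=\frac{\Delta+(4\beta-1)J}{N}. \label{varE}
\end{gather}
If $\beta\ge1/4$, Eq.~(\ref{var}) is clearly non-positive. If $\beta<1/4$, Eq.~(\ref{marg}) gives
\[
2\tau\epsilon>(1-4\beta)v>(1-4\beta)\tau\mu .
\]
Hence $\epsilon>(\frac12-2\beta)\mu$, and Eq.~(\ref{var}) is negative. The variation of $L$ is non-negative in every case.

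For causal $h$ we have $B-A=qg'\ge0$, so $\beta\ge1/4$. For concave $g$, the product $r^2\Delta=Q^2(\frac12-g/D)$ does not increase with $r$, so $J\le\Delta$. Either property makes the variation of $E$ non-negative.

For the EEH-AdS BH the variations of $L$ and $E$ are strictly positive, and Eqs.~(\ref{key}) and (\ref{var}) give the exact slope
\begin{equation}
\frac{dr_I}{da}=\frac{Q^4}{20r_I^5}\;\frac{6+12\beta+2\beta^2}{K(6\beta-1)-2C}>0. \label{slope}
\end{equation}

For (b), we have $\partial_\lambda S=r^2(2N-K)>0$ at $r_I$. By Eq.~(\ref{S}), $2N>K$ for all $r\ge r_I$. Conversely, any radius beyond the largest root of $2N=K$ becomes stable for large $\lambda$. This proves the limit. By Eq.~(\ref{def}), $2N>K$ implies $4-15p+12q>0$. Together with $r_I>9M/4$, this gives Eq.~(\ref{low}).

For (c), we note that $Q\,\partial_QA=B$. Eqs.~(\ref{var}) and (\ref{varE}) therefore apply with $\Delta$, $\epsilon$ and $J$ replaced by $-B$, $-C$ and $-r^{-1}\int_r^\infty B\,d\bar r$. Convexity gives $B>0$, $C\ge0$ and $\beta\ge1/4$, so all three variations are strict and have the reversed sign. This completes the proof.

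For $\Lambda=0$ and $|Q|\le M$, parts (a) and (c) show that every causal theory obeys
\begin{equation}
r_I\ge4M,\qquad \eta=1-E_I\le1-\sqrt{27/32}\simeq8.14\%,
\end{equation}
where $\eta$ is the radiative efficiency. The extremal RN BH attains both bounds. For $Q\to0$, Eq.~(\ref{low}) recovers the Schwarzschild-AdS limit $15M/4$ \cite{SH}.

For $M=1$, $Q=0.8$ and $\Lambda=-3$, Eq.~(\ref{low}) gives $r_I>3.138$, and Eq.~(\ref{slope}) gives $dr_I/da\simeq8\times10^{-4}$. Both agree with Table I of \cite{AR}, where $r_I$ moves from $3.14996$ to $3.15004$ as $a$ goes from $0$ to $0.1$.

\subsection{EEH-AdS black hole with arbitrary parameters}
For $a>0$, the metric (\ref{eeh}) has a horizon at every charge. We now drop all restrictions on $Q$ and $a$. By a \emph{band} we mean a maximal interval of stable circular orbits.

\medskip
\noindent\textbf{Result 3.} \emph{For all $M>0$, $Q\ne0$, $a>0$ and $\Lambda\le0$, there are at most three marginal orbits outside the event horizon. The stable orbits form one unbounded band and at most one bounded band. Both numbers are attained.}

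\medskip
Let $r_c=(3aQ^2/2)^{1/4}$, so that $C>0$ for $r>r_c$ and $C<0$ for $r<r_c$. By Eq.~(\ref{mono}), $rK$ decreases up to $r_c$ and increases afterwards. There are two cases:

(I) $K>0$ everywhere;

(II) $K\le0$ exactly on an interval $[r_a,r_b]$ that contains $r_c$.

\emph{The region $r\le r_c$.} Here $qDg''=-15w$. If a marginal orbit has $S'\le0$, Eq.~(\ref{key}) gives $X<0$. Then $\beta>1/2$ and $C\ge K(6\beta-1)/2>0$. Hence every marginal orbit with $r\le r_c$ has $S'>0$, and an interval of circular orbits in this region contains at most one of them.

\emph{The region $r>r_c$.} By Eq.~(\ref{mono}), the conditions $r>r_c$, $K>0$ and $N>0$ define a half-line $\mathcal R=(r_*,\infty)$, on which $v>0$. It contains every marginal orbit with $r>r_c$, since $K=2\beta N>0$ there. On $\mathcal R$ we define
\begin{equation}
\Phi=\frac{S}{r^2N^{3/2}},\qquad Y=N-\frac{3K^2}{K+2C}.
\end{equation}
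From Eqs.~(\ref{flow}) and (\ref{dS}), we get
\begin{equation}
\delta\Phi=\frac{f(K+2C)}{2r^2N^{5/2}}\,Y,\qquad \delta Y=\frac{K\,T}{(K+2C)^2}, \label{chain}
\end{equation}
where, with $\delta C=q-90w$,
\begin{align}
T&=-\tfrac52K^2-7KC+8C^2+6K\,\delta C\nonumber\\
&=\tfrac98\big(-5p^2+12pq-520pw+256qw+2560w^2\big).
\end{align}
As a polynomial in $1/r$, $T$ has three changes of sign, so by Descartes' rule it has at most three positive zeros. It is negative at large $r$.

In case (I), $T(r_c)=-K(5K/2+12q)<0$. Hence $T$ has at most two zeros in $r>r_c$, counted with multiplicity.

In case (II), $T$ changes sign exactly once in $r>r_c$. To see this, put $s=r_c/r\in(0,1)$. Then $w/q=s^4/30$, and $K(r_c)\le0$ reads $p/q\le16/(15s)$. At fixed $s$, $T/q^2$ is a concave function of $p/q$ and is positive at $p/q=0$. At $p/q=16/(15s)$ it equals
\begin{equation}
\frac{8(1-s)^2}{5s^2}\big(-4+s+6s^2+11s^3+16s^4+8s^5+6s^6+4s^7+2s^8\big),
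\end{equation}
which is positive for $3/5\le s<1$. So $T>0$ on that range. For $s\le3/5$ we have $2600w<12q$, and therefore
\begin{equation}
s^3\frac{d}{ds}\Big(\frac{T}{s^2}\Big)=\tfrac98\big(12pq-2600pw+1536qw+25600w^2\big)>0 .
\end{equation}
This proves the claim.

Now we move inward through $\mathcal R$, starting from $Y=1$ at infinity. In case (I), $Y$ falls, may rise, and may fall again. In case (II), it falls and may rise. Its successive signs thus form an initial part of $(+,-,+,-)$ in case (I), and of $(+,-,+)$ in case (II).

By Eq.~(\ref{chain}), $\Phi$ is strictly monotonic on each of these stretches. On the first it is positive and grows inward. Hence $\mathcal R$ contains at most three marginal orbits in case (I) and at most two in case (II). Moreover, at most one of them has $S>0$ just inside it, and this requires the third stretch to be present.

\emph{Number of marginal orbits.} In case (I), $N$ increases and $v>0$, so the circular orbits fill one half-line. At most one marginal orbit has $r\le r_c$. If $\mathcal R$ already contains three, then $S<0$ at its inner end. A further zero would then force a zero with $S'\le0$ in $r\le r_c$, which is impossible.

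In case (II), any marginal orbit outside $\mathcal R$ has $r<r_a$. There $N$ increases and $v/r^2$ decreases, so the circular orbits form an interval, with at most one marginal orbit. In both cases the total is at most three.

\emph{Number of bands.} Let $r_o$ be the outer end of a bounded band. Since $L^2$ increases along the band and $f(r_o)>0$, we have $v(r_o)>0$. So either $r_o$ is marginal or $N(r_o)=0$.

An end of the first kind has $S'\le0$ and lies in $\mathcal R$. We have seen that there is at most one such point.

An end of the second kind has $N>0$ just inside it. It lies in $(r_a,r_b]$, where $N$ decreases, so it too is unique. If it occurs, then $r_b>r_c$ and $N(r_b)\le0$. Hence $N(r_*)=0$ and $Y(r_*)\le0$. As $Y$ only falls and then rises in case (II), the third stretch is absent, and there is no end of the first kind. Thus there is at most one bounded band.

\emph{An example.} In units with $r_c=1$, take
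\begin{equation}
M=\tfrac{96}{125},\qquad Q^2=\tfrac{18}{25},\qquad a=\tfrac{25}{27},\qquad 0\le\lambda\le0.003 .
\end{equation}
Then $K(1)=0$ and $N(1)=0.04$. So $K>0$ at all other radii, $v>0$ everywhere, and there is one photon sphere $r_\gamma<1$. We have $S(r_\gamma)=-Kf<0$ and $S(1)=2vN>0$. At $r=2$,
\[
K=0.2205,\qquad N=0.2065,\qquad v=0.205125+4\lambda,
\]
so $S=N(v-K)+v(N-K)<0$. Since $S>0$ at large $r$, this BH has three marginal orbits and two bands. This completes the proof. Table I collects the counts.

\begin{table}[ht]
\caption{Circular orbits outside the event horizon of the EEH-AdS BH, for every $\Lambda\le0$.}
\centering
\begin{tabular}{lll}
\hline
Parameters & Marginal orbits & Stable region\\
\hline
$aQ^2\le2r_h^4/3$ & exactly one & $r>r_I$\\
$Q^2\le9M^2/8$, any $a\ge0$\quad & exactly one beyond $r_\gamma$\quad & $r>r_I$ beyond $r_\gamma$\\
any $Q$, any $a>0$ & at most three & one or two bands\\
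\hline
\end{tabular}
\end{table}

\subsection{Radiation from the disk}
Increasing $a$ moves the inner edge outward, but it also increases the shear factor $K$ in Eq.~(\ref{flux}). We show that the net effect on the flux always has the same sign.

\medskip
\noindent\textbf{Result 4.} \emph{For the EEH-AdS BH, let $\Lambda\le0$, $Q^2\le9M^2/8$ and $aQ^2\le2r_I^4/3$. At fixed $M$, $Q$, $\Lambda$ and $\dot M_0$, we have $\partial F/\partial a<0$ at every $r>r_I$.}

\medskip
The last hypothesis says that $C\ge0$ on the disk. By Eq.~(\ref{mono}), $rK$ and $N$ are then nondecreasing, and $\Omega$ is decreasing. We write $k=K/N$ and $\kappa=K/v$, so that $\chi=k+\kappa\le2$. From Eq.~(\ref{flow}),
\[
\delta k\le\tfrac12k+k^2\le\tfrac52k,\qquad \delta\kappa\le\tfrac32\kappa .
\]
Hence $r^5\chi$ is nondecreasing, and
\begin{equation}
\chi(\bar r)\ge2\rho^{-5},\qquad \rho=\bar r/r_I . \label{chi}
\end{equation}

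We differentiate with respect to $\alpha=aQ^4/20$. The integrand of Eq.~(\ref{flux}) vanishes at $r_I$, so the lower limit gives no contribution. Using Eq.~(\ref{eehv}) and $\kappa\le2$, we find at radius $\bar r$
\begin{equation}
-\partial_\alpha\big[\sqrt v\,(2-\chi)\big]=\frac{\sqrt v}{\bar r^{\,6}K}\Big[12k+4k^2+\kappa\Big(9-\frac32\kappa+\frac32k\Big)\Big]\ge\frac{\sqrt v}{\bar r^{\,6}K}\,(6\chi+6k).
\end{equation}
For $r_I\le\bar r\le r$ and $\xi=(\bar r/r)^5\le1$, the monotonicity of $rK$ and $N$ gives
\begin{equation}
\partial_\alpha\ln\Pi(r)=\frac1{r^6}\Big(\frac{12}{K}+\frac4N-\frac{3}{2v}\Big)\Big|_{r}\le\xi\,\frac{12+4k}{\bar r^{\,6}K}\Big|_{\bar r}.
\end{equation}
Combining these two bounds, we get
\begin{equation}
-\frac{4\pi}{\dot M_0\Pi}\,\partial_\alpha F\ge\int_{r_I}^r\frac{\Omega}{\bar rK}\,\Big[6\chi+6k-\xi(12+4k)(2-\chi)\Big]\frac{d\bar r}{\bar r^{\,4}} . \label{int}
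\end{equation}
Since $0<k\le\chi$, we have $k(2-4\chi)\le1/4$, and therefore $4\xi k(2-\chi)\le6k+\xi$. The bracket is thus at least $6\chi-\xi(25-12\chi)$. By Eq.~(\ref{chi}), it is bounded below by
\begin{equation}
b(\rho)=12\rho^{-5}-R^{-5}(25\rho^5-24),\qquad R=r/r_I .
\end{equation}

Both $b$ and the positive weight $\Omega/(\bar rK)$ are decreasing. By Chebyshev's integral inequality for the measure $\rho^{-4}d\rho$, the right side of Eq.~(\ref{int}) is positive provided that
\begin{equation}
\int_1^Rb(\rho)\,\frac{d\rho}{\rho^4}=\frac{3R^8-25R^5+41R^3-19}{2R^8}>0 .
\end{equation}
With $R=1+x$ and $x>0$, the numerator equals
\begin{equation}
x\Big[(11x^2+3x-4)^2+(38x^2-19x+6)+19x^3+22x^4+84x^5+24x^6+3x^7\Big].
\end{equation}
The quadratic $38x^2-19x+6$ has negative discriminant, so the numerator is positive. This completes the proof.

Since $r_I>9M/4$, the last hypothesis of Result 4 holds whenever $aQ^2\le17M^4$. Under Eq.~(\ref{phys}) we have $m<M$ outside the horizon, so $r_h<2M$ and $aQ^2<17M^4$. Result 4 then applies to every smaller value of $a$ as well. Thus the disk of every EEH-AdS BH with $a>0$ and a causal exterior is fainter than the RN-AdS disk at each of its radii. By the Stefan-Boltzmann law it is also cooler.

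\section{Conclusions}
We have examined the thin disk around static BHs of NLED with $\Lambda\le0$, without expanding in the coupling. For $Q^2\le9M^2/8$, causality alone ensures that a BH has one marginally stable orbit and a connected disk. The threshold is the value at which the RN photon sphere disappears, and it is sharp. The radius, energy and angular momentum of the ISCO are bounded below by their RN-AdS values. Outside the outermost photon sphere, the uniqueness and the bounds extend to the EEH-AdS BH with any $a\ge0$ and to the one-loop magnetic BH.

For the EEH-AdS BH, the trends of the ISCO tabulated in \cite{AR} for $\Lambda\le0$ now follow from Result 2. Result 3 bounds the number of marginal orbits and stable bands over the whole parameter space, and Result 4 shows that the Euler-Heisenberg term dims the disk at every radius. A second band can occur only when Eq.~(\ref{phys}) fails, that is, when the truncated Lagrangian is used beyond its causal range.

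Our results concern neutral geodesic matter and the locally emitted flux. We have not treated $\Lambda>0$, rotation, or the propagation of the radiation in the optical metrics. For general causal theories with $Q^2>9M^2/8$, we have shown that uniqueness can fail, but we have not classified the possibilities.

\begin{thebibliography}{99}
\bibitem{NT} I. D. Novikov and K. S. Thorne, in \emph{Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973).
\bibitem{PT} D. N. Page and K. S. Thorne, Astrophys. J. \textbf{191}, 499 (1974).
\bibitem{PQR} D. Pugliese, H. Quevedo and R. Ruffini, Phys. Rev. D \textbf{83}, 024021 (2011).
\bibitem{SH} Z. Stuchl\'{\i}k and S. Hled\'{\i}k, Phys. Rev. D \textbf{60}, 044006 (1999); Acta Phys. Slovaca \textbf{52}, 363 (2002).
\bibitem{Ono} T. Ono et al., arXiv:1410.6265; arXiv:1508.00101.
\bibitem{BI} M. Born and L. Infeld, Proc. R. Soc. Lond. A \textbf{144}, 425 (1934).
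\bibitem{HE} W. Heisenberg and H. Euler, Z. Phys. \textbf{98}, 714 (1936).
\bibitem{YT} H. Yajima and T. Tamaki, Phys. Rev. D \textbf{63}, 064007 (2001).
\bibitem{RWX} R. Ruffini, Y.-B. Wu and S.-S. Xue, Phys. Rev. D \textbf{88}, 085004 (2013).
\bibitem{AM} D. Amaro and A. Mac\'{\i}as, Phys. Rev. D \textbf{102}, 104054 (2020).
\bibitem{MB} D. Magos and N. Bret\'on, Phys. Rev. D \textbf{102}, 084011 (2020).
\bibitem{AR} G. Abbas and H. Rehman, arXiv:2309.03236.
\bibitem{NSA} K. Nozari, S. Saghafi and F. Aliyan, arXiv:2506.17986.
\bibitem{MS} V. Memari and \.{I}. Sakall{\i}, arXiv:2611.18694.
\bibitem{CS} J. Cen and Y. Song, arXiv:2505.02107.
\bibitem{WGC} R. K. Walia, B. Georgiev and C.-k. Chan, arXiv:2607.11840.
\bibitem{SPL} G. O. Schellstede, V. Perlick and C. L\"ammerzahl, Ann. Phys. (Berlin) \textbf{528}, 738 (2016).
\bibitem{HHK} T. Hale, R. A. Hennigar and D. Kubiz\v{n}\'ak, \emph{Excising Cauchy horizons with nonlinear electrodynamics}, preprint (2025).
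\bibitem{RT} J. G. Russo and P. K. Townsend, arXiv:2601.07789.
\bibitem{FGV} M. Fathi, A. Guzm\'an and J. R. Villanueva, arXiv:2608.06639.
\bibitem{Araujo} A. A. Ara\'ujo Filho et al., arXiv:2611.06659.
\end{thebibliography}
\end{document}
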